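# Weak Localization in Wurtzite-type Crystals for an Arbitrary Direction of the Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Keywords:** A. semiconductors, D. quantum localization, spin-orbit effects, magnetotransport.

**Abstract.** The weak localization magnetoconductivity of a bulk wurtzite-type crystal is found for an arbitrary angle $\theta$ between the field and the main axis. The theory allows for linear and cubic spin splitting and for anisotropic diffusion. At all fields in the diffusion regime the result is a convergent series generated by a scalar recurrence. In weak fields it is obtained in elementary functions, for any ratio of the phase-breaking field $H_\varphi$ to the spin-orbit field $H_{\rm SO}$. A closed formula is also derived for strong fields. In both limits the conductivity is shown to increase with $\theta$. For purely linear splitting and $H_\varphi/H_{\rm SO}$ between about 0.24 and 0.50, rotating a weak field reverses the sign of the magnetoresistance.

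---

An electron in a disordered conductor can traverse a closed path in two directions. Interference of the two amplitudes changes the conductivity, and a magnetic flux through the path destroys this interference. The resulting low-field magnetoresistance was calculated for bulk samples by Kawabata [1].

The spins of the two waves form a singlet and a triplet, which contribute with opposite signs [2,3]. Spin-orbit coupling suppresses only the triplet. The sign of the magnetoresistance therefore reflects a competition between spin relaxation and phase breaking. This is used to measure the spin splitting, for example in CdSe [4] and GaN [5].

In wurtzite-type crystals the conduction band Hamiltonian contains the term $\alpha[\vec\sigma\times\vec k]_z$, with $z\parallel C_6$. Such a term acts on the triplet as a vector potential and cannot be replaced by a relaxation time [6]. Pikus and Pikus [7] showed that it makes the bulk magnetoresistance anisotropic. They obtained a series for $\vec B\parallel z$ and treated $\vec B\perp z$ numerically with a truncated matrix. Oblique fields were not considered.

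Later theory has mainly concerned lower dimensions. For quantum wells there are closed formulas in a perpendicular field [8,9] and results beyond the diffusion approximation [10]. Ref. [11] treats general spin-dependent fields, but includes the orbital effect of $\vec B$ only qualitatively. Ref. [12] derives the bulk wurtzite Cooperon with cubic terms and applies it to nanowires. We know of no analytic result for the anisotropy in the bulk. Below we solve the problem for every angle and find the anisotropy in closed form on both sides of $B\sim H_{\rm SO}$.

As in Ref. [7], we use the diffusion approximation and neglect the Zeeman splitting and the interaction corrections. The magnetoconductivity is

$$
\delta\sigma=-\sigma_0\,[S_1-S_0]_{0}^{B},\qquad S_J=4\pi\,{\rm tr}\langle\vec r|{\cal H}_J^{-1}|\vec r\rangle,\qquad \sigma_0=\frac{e^2}{4\pi^2\hbar}. \tag{1}
$$

The singlet and triplet operators [6,7,12], divided by the diffusion coefficient $D$, are

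$$
{\cal H}_0=q^2+\gamma,\qquad
{\cal H}_1=(\vec q+\kappa\,\hat z\times\vec J)^2+\gamma+\Gamma_1J_z^2+\Gamma_2(1-J_z^2). \tag{2}
$$

Here $\vec J$ is the spin-1 operator, $\gamma=1/D\tau_\varphi$ and $\kappa=2m\alpha/\hbar^2$. The momenta obey $[q_i,q_j]=i\epsilon_{ijk}b_k$, with $b=2eB/\hbar c$. The characteristic fields are $H_\varphi=\hbar c\gamma/4e$ and $H_{\rm SO}=\hbar c\kappa^2/4e$. (Ref. [7] sets $D\kappa^2=2\Omega^2\tau_1$, where $\Omega=\alpha k_F/\hbar$ and $\tau_1$ is the transport time. Averaging over the Fermi sphere gives $4\Omega^2\tau_1/3$, which we use. This affects only the conversion of $H_{\rm SO}$ into $\alpha$.)

The constants $\Gamma_2\ge\Gamma_1\ge0$ describe additional spin relaxation and vanish in the model of Ref. [7]. The cubic splitting renormalizes $\alpha$ and gives $\Gamma_2=2\Gamma_1$.

Anisotropic diffusion is removed by rescaling $z$. One puts $D=D_\perp$ and $m=m_\perp$, multiplies $b_{x,y}$ by $(D_z/D_\perp)^{1/2}$, and multiplies $\delta\sigma_{ii}$ by $D_i/(D_\perp D_z)^{1/2}$. The quantities $b$ and $\theta$ then refer to the rescaled field.

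The singlet gives [1] $S_0(0)-S_0(b)=K(\gamma)$, where

$$
K(\gamma)=\frac1l\,f_3\!\left(\frac{\gamma}{2b}\right),\qquad
f_3(z)=\sum_{n\ge0}\left[2\sqrt{n+1+z}-2\sqrt{n+z}-\frac1{\sqrt{n+\frac12+z}}\right], \tag{3}
$$

and $l=(\hbar c/eB)^{1/2}$.

For the triplet we use the Cartesian basis $(J_i)_{jk}=-i\epsilon_{ijk}$. After a change of the phase of the $z$ component,

$$
{\cal H}_1=\begin{pmatrix}q^2+r_1^2&0&2\kappa q_x\\0&q^2+r_1^2&2\kappa q_y\\2\kappa q_x&2\kappa q_y&q^2+r_2^2\end{pmatrix},\qquad
\begin{aligned}r_1^2&=\gamma+\kappa^2+\Gamma_1,\\ r_2^2&=\gamma+2\kappa^2+\Gamma_2.\end{aligned} \tag{4}
$$

The results will be expressed through

$$
R=r_1+r_2,\quad d=r_2^2-r_1^2,\quad \nu=1-\frac d{2\kappa^2},\quad
L_1=\ln\frac{R+2\kappa}{R-2\kappa},\quad L_2=\ln\frac{R^2}{R^2-4\kappa^2}. \tag{5}
$$

Note that $R>2\kappa$. Derivatives $\partial_\gamma$ are taken at fixed $\kappa$ and $\Gamma_{1,2}$, so that $d$ and $\nu$ are constant.

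Let ${\cal H}'$ be the diagonal part of Eq. (4), and let $U$ be the difference between $S_1$ calculated with ${\cal H}_1$ and with ${\cal H}'$. The term of first order in the off-diagonal elements has zero trace, and the rest decays as $q^{-4}$. Hence $U$ needs no cutoff.

We first consider $B=0$. Put $u=q_x^2+q_y^2$, $h=q_z^2+r_1^2$ and $a=u+h$. Then $\det{\cal H}_1=a\Delta$, where

$$
\Delta=a(a+d)-4\kappa^2u=(q_z^2+w_+^2)(q_z^2+w_-^2).
$$

The sum $W=w_++w_-$ and the difference $V=w_+-w_-$ satisfy

$$
W^2+V^2=4u+2r_1^2+2r_2^2,\qquad W^2V^2=d^2+16\kappa^2u.
$$

It follows that $(W^2-4\kappa^2)(V^2-4\kappa^2)$ does not depend on $u$. Differentiating, we get

$$
du=\frac{2w_+w_-W\,dW}{W^2-4\kappa^2},\qquad R\le W<\infty. \tag{6}
$$

We integrate over $q_z$ by residues and then use $W$ as the variable. With $I=\int_0^\infty du/\Delta$, this gives

$$
U(0)=\int_R^\infty\frac{4\kappa^2dW}{W^2-4\kappa^2}=\kappa L_1,\qquad
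\int\frac{dq_z}{2\pi}\,I=\int_R^\infty\frac{dW}{W^2-4\kappa^2}=\frac{L_1}{4\kappa}. \tag{7}
$$

The first equality uses the fact that $W$ approaches its value for ${\cal H}'$ as $u\to\infty$. The further substitution $Y=W^2+2r_1W$ gives

$$
\int\frac{dq_z}{2\pi}\frac Ih=\frac2{r_1}\int_{2R^2-d}^\infty\frac{dY}{(Y-d)(Y+d-8\kappa^2)}
=\frac{1}{r_1(4\kappa^2-d)}\ln\frac{R^2-d}{R^2-4\kappa^2}. \tag{8}
$$

Now let $\vec b=b(\sin\theta,0,\cos\theta)$. The momentum $k$ along the field is conserved. In terms of oscillator operators $\hat a$ and $\hat a^\dagger$,

$$
q_x=k\sin\theta+\sqrt{b/2}\,(\hat a+\hat a^\dagger)\cos\theta,\qquad q_y=i\sqrt{b/2}\,(\hat a^\dagger-\hat a),
$$

and $q^2$ has the eigenvalues $E_n=k^2+b(2n+1)$.

In an oblique field ${\cal H}_1$ does not split into finite blocks. However, its $x$ and $y$ components are coupled only through the $z$ component, and they can be eliminated exactly. This leaves the scalar operator

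$$
M=q^2+r_2^2-4\kappa^2\sum_{i=x,y}q_i\,(q^2+r_1^2)^{-1}q_i .
$$

With $G_n=(E_n+r_1^2)^{-1}$, the nonzero elements of this real symmetric matrix are

$$
\begin{aligned}
M_{nn}&=E_n+r_2^2-4\kappa^2k^2G_n\sin^2\theta-2\kappa^2b\,(1+\cos^2\theta)\,[(n+1)G_{n+1}+nG_{n-1}],\\
M_{n,n+1}&=-2\kappa^2k\sin2\theta\,\sqrt{b(n+1)/2}\;(G_n+G_{n+1}),\\
M_{n,n+2}&=2\kappa^2b\sin^2\theta\,\sqrt{(n+1)(n+2)}\;G_{n+1}.
\end{aligned}\tag{9}
$$

By Gaussian elimination, the determinant of the block $0\le n\le N$ is $P_0P_1\cdots P_N$, where

$$
P_n=M_{nn}-\frac{Q_{n-1}^2}{P_{n-1}}-\frac{M_{n-2,n}^2}{P_{n-2}},\qquad
Q_n=M_{n,n+1}-\frac{M_{n-1,n+1}Q_{n-1}}{P_{n-1}}. \tag{10}
$$

Terms with a negative index are omitted. Using ${\rm Tr}\,{\cal H}^{-1}=\partial_\gamma\ln\det{\cal H}$ and the Landau degeneracy $b/2\pi$, we obtain

$$
\boxed{\;\frac{\delta\sigma}{\sigma_0}=2K(r_1^2)+K(r_2^2)-K(\gamma)+\kappa L_1-\frac b\pi\int_{-\infty}^\infty dk\sum_{n=0}^\infty\partial_\gamma\ln\frac{P_n}{E_n+r_2^2}\;}\tag{11}
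$$

The first three terms are the relaxation-time formula of Ref. [3]. The last two equal $U(0)-U(b)$ and contain all the anisotropy.

To justify the infinite sum, restrict the $z$ component to the levels $n\le N$. The restricted ${\cal H}_1$ differs from the restricted ${\cal H}'$ by a matrix of finite rank. The trace of the difference of their inverses is therefore exactly the $N$-th partial sum in Eq. (11). Since ${\cal H}_1\ge\gamma>0$, for any basis vector $e$ we have

$$
\langle e|{\cal H}_1^{-1}|e\rangle=\sup_\psi\,[\,2{\rm Re}\langle e|\psi\rangle-\langle\psi|{\cal H}_1|\psi\rangle\,].
$$

Thus each diagonal element of the restricted inverse increases with $N$ to its exact value. The choice $\psi\propto e$ shows that it is never below the corresponding element of ${\cal H}'^{-1}$. All terms of the series are therefore non-negative, and it converges monotonically to $U(b)$.

At large $n$ the summand is $8\kappa^2[k^2\sin^2\theta+b(n+\frac12)(1+\cos^2\theta)]/E_n^3$, with relative error $O(1/n)$. The levels $n>N$ thus contribute to $U(b)$ the amount

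$$
\frac{\kappa^2(5+\cos^2\theta)}{2\sqrt{2b(N+1)}}+O(N^{-3/2}). \tag{12}
$$

This tail depends on $\theta$, so omitting it in a calculation would produce a false anisotropy.

For $\vec B\parallel z$ the recurrence gives $P_n=M_{nn}$, which is the case solved in Ref. [7]. For $\vec B\perp z$ it gives $Q_n=0$, and $P_n$ is a finite scalar continued fraction.

We turn to weak fields. Expanding ${\cal H}_1^{-1}$ in $b$ gives rational functions of $\vec q$ whose denominators are powers of $a\Delta$. At $B=0$ all eigenvalues of ${\cal H}_1$ are at least $\gamma+7\kappa^2/16$. The expansion parameter is therefore $b/(\gamma+7\kappa^2/16)$, which can be small even for $\tau_\varphi\to\infty$. By time reversal and axial symmetry,

$$
S_1(b)-S_1(0)=b^2\,\partial_\gamma(\omega_\parallel\cos^2\theta+\omega_\perp\sin^2\theta)+O(b^4), \tag{13}
$$

so it suffices to consider two orientations.

For $\vec B\parallel z$, put $u=b(2n+1)$ and $k=q_z$. Equation (9) becomes

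$$
M_{nn}=a+d-4\kappa^2\frac{ua-2b^2}{a^2-4b^2}=\frac\Delta a+8\kappa^2b^2\,\frac{a-2u}{a^3}+O(b^4).
$$

We apply the Euler–Maclaurin formula $2b\sum_n\phi=\int_0^\infty\phi\,du+b^2\phi'(0)/6+\dots$ to the $\gamma$-derivative of $\ln(a^2M_{nn})$. This yields

$$
\omega_\parallel=\int\frac{dq_z}{2\pi}\left\{\frac16\left[\frac2h+\frac1{h+d}-\frac{4\kappa^2}{h(h+d)}\right]+8\kappa^2\int_0^\infty\frac{a-2u}{a^2\Delta}\,du\right\}. \tag{14}
$$

In partial fractions,

$$
8\kappa^2\frac{a-2u}{a^2\Delta}=\frac4{a^2}+\frac\nu h\left(\frac2a-\frac{\partial_u\Delta}{\Delta}\right)+\left[\frac{\nu(4\kappa^2-d)}h-4\right]\frac1\Delta .
$$

The integral of this over $u$ is

$$
\frac4h-4I+\frac\nu h\left[\ln\Big(1+\frac dh\Big)+(4\kappa^2-d)I\right].
$$

The remaining integration uses Eqs. (7) and (8), together with

$$
\int\frac{dq_z}{2\pi h}\ln\Big(1+\frac dh\Big)=\frac1{r_1}\ln\frac{R^2}{R^2-d}.
$$

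The result is

$$
\boxed{\;\omega_\parallel=\frac{13}{6r_1}+\frac1{12r_2}-\frac{\kappa^2}{3r_1r_2R}-\frac{L_1}\kappa+\frac{\nu L_2}{r_1}\;}\tag{15}
$$

For $\vec B\parallel x$ we use the Landau gauge and write $\partial=\partial/\partial q_y$. The Fourier transform $g(\vec q)$ of the Green function obeys

$$
[{\cal H}_1(\vec q)+2ibq_z\partial-b^2\partial^2]\,g=1 .
$$

With $G={\cal H}_1(\vec q)^{-1}$, the $b^2$ coefficient of $g$ is $G\partial^2G-4q_z^2G\partial(G\partial G)$. After integration by parts in $q_y$, its trace becomes $-T-q_z^2\partial_\gamma T$, where $T={\rm tr}(\partial G)^2$. The function $T$ depends on $q_z$ only through $\gamma+q_z^2$, so $\int T\,dq_z=-2\int q_z^2\,\partial_\gamma T\,dq_z$. Hence

$$
\omega_\perp=4\pi\int\frac{d^3q}{(2\pi)^3}\,q_z^2\,T=\frac12\int_0^\infty du\sum_{ij}\frac{v_{ij}^2}{4w_iw_j(w_i+w_j)^3}. \tag{16}
$$

Here $w_i^2$ are the eigenvalues of ${\cal H}_1$ at $q_z=0$, and $v_{ij}^2=\sum_{p=x,y}|\langle i|\partial{\cal H}_1/\partial q_p|j\rangle|^2$.

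Put $s_0=d/4\kappa$ and $s=(u+s_0^2)^{1/2}$. The eigenvector perpendicular to both $\vec q$ and $z$, labelled 0, has $w_0=\rho=(u+r_1^2)^{1/2}$. The other two have $w_\pm=w(\pm s)$, where

$$
w(s)^2=(s+\kappa)^2+\mu^2,\qquad w(s_0)=r_2,\qquad w(-s_0)=r_1 .
$$

The last two conditions fix the same constant $\mu^2$. The matrix elements are

$$
v_{00}^2=4u,\qquad v_{0\pm}^2=2\kappa^2\Big(1\pm\frac{s_0}s\Big),\qquad v_{\pm\pm}^2=\frac{4u(s\pm\kappa)^2}{s^2},\qquad v_{+-}^2=\frac{4\kappa^2s_0^2}{s^2}.
$$

Thus $2\omega_\perp=1/(6r_1)+X+Z$. The first term comes from $v_{00}$, $X$ from $v_{0\pm}$, and $Z$ from the remaining elements.

We combine the two branches into one integral over $|s|>s_0$ and put $t=s+s_0$. Using $w^2-\rho^2=2\kappa t$ and $w_+^2-w_-^2=4\kappa s$ to rationalize the denominators, we find

$$
\begin{aligned}
X&=\int_{|s|>s_0}ds\;{\rm sgn}\,s\left[\frac{\rho-w}{\kappa t^2}+\frac1{2t}\Big(\frac1\rho+\frac1w\Big)\right],\\
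Z&=\int_{|s|>s_0}ds\;{\rm sgn}\,s\left[\frac{(s^2-s_0^2)(s+\kappa)^2}{4sw^5}+\frac{s_0^2}{4\kappa}\Big(\frac\kappa{s^3w}-\frac w{s^4}\Big)\right].
\end{aligned}
$$

The two brackets are the $s$-derivatives of

$$
\begin{aligned}
F_X&=\frac2{w+\rho}+\frac1\kappa\ln\frac{s+\rho}{s+\kappa+w}+\frac\nu{2r_1}\ln\frac{r_1^2+(\kappa-s_0)t+r_1w}{r_1^2-s_0t+r_1\rho},\\
F_Z&=-\frac{(s^2-s_0^2)(s+\kappa)}{12sw^3}+\frac{s_0^2}{12\kappa}\Big(\frac w{s^3}+\frac{s-\kappa}{s^2w}\Big)-\frac1{6w}+\frac{(s_0^2-\kappa^2)(s+\kappa)}{12\kappa\mu^2w}.
\end{aligned}
$$

Each integral equals $F(\infty)+F(-\infty)-F(s_0)-F(-s_0)$. With $\delta=r_2-r_1$, the endpoint values simplify through the identities

$$
\begin{aligned}
4\kappa(r_2+\kappa+s_0)&=(R+2\kappa)(2\kappa+\delta),\\
4\kappa(r_1-\kappa+s_0)&=(R-2\kappa)(2\kappa+\delta),\\
16\kappa^2\mu^2&=(R^2-4\kappa^2)(4\kappa^2-\delta^2).
\end{aligned}
$$

We obtain

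$$
X=-\frac1{r_1}-\frac2R+\frac{L_1}\kappa-\frac{\nu L_2}{2r_1},\qquad
Z=\frac1{6r_1}+\frac1{6r_2}+\frac{4\kappa^2}{3R(R^2-4\kappa^2)}.
$$

The antiderivatives apply directly for $0<d<2\kappa^2$. Both the original integrals and these expressions are analytic in $r_{1,2}$ for $R>2\kappa$, so the result holds for all $d>0$. Therefore

$$
\boxed{\;\omega_\perp=-\frac1{3r_1}+\frac1{12r_2}-\frac1R+\frac{2\kappa^2}{3R(R^2-4\kappa^2)}+\frac{L_1}{2\kappa}-\frac{\nu L_2}{4r_1}\;}\tag{17}
$$

Up to terms of order $b^4$, the magnetoconductivity is

$$
\frac{\delta\sigma}{\sigma_0}=-K(\gamma)+b^2(C_\parallel\cos^2\theta+C_\perp\sin^2\theta),\qquad C_{\parallel,\perp}=-\partial_\gamma\omega_{\parallel,\perp}. \tag{18}
$$

The singlet is kept exactly here, so Eq. (18) also covers the range $H_\varphi\ll B\ll H_{\rm SO}$.

The sign of the anisotropy follows from these formulas. Put $\xi=2\kappa/R$ and $\varepsilon=d/R^2$, both of which lie between 0 and 1. Then $r_{1,2}=R(1\mp\varepsilon)/2$ and $\nu=1-2\varepsilon/\xi^2$. Expanding Eqs. (15) and (17) in $\xi$ gives

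$$
\omega_\perp-\omega_\parallel=\frac1R\left\{\frac{\xi^2\varepsilon^2}{3(1-\varepsilon^2)}+\sum_{j\ge2}\xi^{2j}\left[\frac{(2j-3)(j+5)}{6j(2j+1)}+\frac{5(j-1)}{2j(j+1)}\frac\varepsilon{1-\varepsilon}\right]\right\}. \tag{19}
$$

Every term is positive and decreases with $R$, and $R$ increases with $\gamma$. Hence

$$
C_\perp>C_\parallel \tag{20}
$$

for all $\tau_\varphi$, all $\alpha\ne0$ and all $\Gamma_2\ge\Gamma_1\ge0$.

In the opposite limit $\eta=(\kappa^2+\Gamma_2)/(b+\gamma)\ll1$, we can expand ${\cal H}_1^{-1}$ about ${\cal H}_0^{-1}$, since ${\cal H}_0\ge b+\gamma$. The terms are most easily found from an average over closed diffusive paths,

$$
S_1=4\pi\int\frac{d\tau\,e^{-\gamma\tau}}{(4\pi\tau)^{3/2}}\big\langle e^{i\vec b\cdot\vec A}\,{\rm tr}\,\hat T\big\rangle,\qquad
\langle e^{i\vec b\cdot\vec A}\rangle=\frac{b\tau}{\sinh b\tau}. \tag{21}
$$

Here $\vec A$ is the vector area of the path and $\hat T$ is the spin evolution matrix along it.

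For $\Gamma_{1,2}=0$ the matrix $\hat T$ is a rotation. Its term linear in $\kappa$ vanishes because the path is closed. The next term is $\pm i\kappa^2A_zJ_z$, the effective spin-orbit flux known in two dimensions [13,8]. Odd powers of $\kappa$ are absent from the trace, because $\kappa\to-\kappa$ is a spin rotation. Thus

$$
{\rm tr}\,\hat T=3-\kappa^4A_z^2+O(\kappa^6).
$$

Terms of order $\kappa^2\Gamma_{1,2}$ vanish, since ${\rm tr}J_z={\rm tr}J_z^3=0$. In Eq. (21) the factor $-A_z^2$ can be replaced by $\partial^2/\partial b_z^2$. Subtracting the exact zero-field value given by Eq. (7), we find

$$
\begin{aligned}
\frac{\delta\sigma}{\sigma_0}={}&2K(\gamma+\Gamma_1)+K(\gamma+\Gamma_2)-K(\gamma)+\kappa^4\frac{\partial^2K(\gamma)}{\partial b_z^2}\\
&+\kappa L_1-2r_1-r_2+2\sqrt{\gamma+\Gamma_1}+\sqrt{\gamma+\Gamma_2}+O\big(\eta^3\sqrt{b+\gamma}\big).
\end{aligned}\tag{22}
$$

The angle enters only through the term $4\kappa^4b^2\cos^2\theta\;\partial^2K/\partial(b^2)^2$. The function

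$$
\frac{b\tau}{\sinh b\tau}=\prod_{n\ge1}\Big(1+\frac{b^2\tau^2}{\pi^2n^2}\Big)^{-1}
$$

is convex in $b^2$, so $K$ is concave in $b^2$. To this order $\delta\sigma$ again increases with $\theta$, and the anisotropy does not depend on $\Gamma_{1,2}$. For $\Gamma_{1,2}=0$ and $\gamma\to0$, Eq. (22) reduces to

$$
\frac{\delta\sigma}{\sigma_0}\simeq\frac{0.605}l\left[2+(2-3\cos^2\theta)\frac{H_{\rm SO}^2}{B^2}\right]-1.048\,\kappa,\qquad B\gg H_{\rm SO}. \tag{23}
$$

The two regimes overlap when $b,\kappa^2\ll\gamma$, which provides an independent check. For $\Gamma_{1,2}=0$, Eqs. (15) and (17) on the one hand and Eq. (21) on the other both give

$$
\omega_\parallel\cos^2\theta+\omega_\perp\sin^2\theta=\frac1{4\gamma^{1/2}}-\frac{7\kappa^4(1+2\cos^2\theta)}{240\,\gamma^{5/2}}+\dots
$$

We now consider the consequences for purely linear splitting, $\Gamma_{1,2}=0$. In units with $\kappa=1$,

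$$
\begin{aligned}
C_\parallel&=\frac{11+3L_2}{12r_1^3}+\frac5{24r_2^3}-\frac{2R(R^2-3)}{r_1r_2(R^2-1)(R^2-4)},\\
C_\perp&=\frac1{24r_2^3}-\frac{8+3L_2}{48r_1^3}+\frac1{r_1r_2R}\left[\frac{R^2(R^2-2)}{(R^2-1)(R^2-4)}+\frac{3R^2-4}{3(R^2-4)^2}-\frac12\right].
\end{aligned}\tag{24}
$$

For $B\ll H_\varphi$ these compete with the singlet term $K=C_0b^2$, where $C_0=1/(24\gamma^{3/2})$. Substitution in Eq. (24) gives the following values.

| $H_\varphi/H_{\rm SO}$ | 0 | 0.20 | 0.25 | 0.50 | 0.60 |
|---|---|---|---|---|---|
| $\kappa^3C_\parallel$ | 0.186 | 0.162 | 0.154 | 0.1177 | 0.106 |
| $\kappa^3C_\perp$ | 0.763 | 0.397 | 0.348 | 0.204 | 0.171 |
| $\kappa^3C_0$ | $\infty$ | 0.466 | 0.333 | 0.1179 | 0.090 |

As $H_\varphi\to0$, the triplet response is 4.1 times larger for $\vec B\perp z$ than for $\vec B\parallel z$. The relaxation-time formula [3] gives $\kappa^3C=0.098$ for both orientations. It is too small by factors of 7.8 and 1.9, respectively.

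The coefficient $C_\perp$ crosses $C_0$ at $H_\varphi/H_{\rm SO}\approx0.24$, and $C_\parallel$ crosses it at $\approx0.50$. The relaxation-time formula puts both crossings at $\approx1.15$. Between the two crossings, the weak-field magnetoresistance is positive along the axis and negative across it. Its $B^2$ term vanishes on the cone

$$
\tan^2\theta_0=\frac{C_0-C_\parallel}{C_\perp-C_0}. \tag{25}
$$

The angle $\theta_0$ determines $H_\varphi/H_{\rm SO}$ without knowledge of the absolute conductivity.

For the CdSe sample of Ref. [4], the fit in Ref. [7] gave $H_\varphi=3$ Gs and $H_{\rm SO}=445$ Gs. This is close to the limit $H_\varphi\to0$. The singlet cancels in the difference between the two orientations, and Eqs. (18) and (23) give

$$
\delta\sigma_\perp-\delta\sigma_\parallel\simeq\sigma_0\kappa\times
\begin{cases}0.144\,(B/H_{\rm SO})^2,&B\ll H_{\rm SO},\\[2pt] 0.907\,(H_{\rm SO}/B)^{3/2},&B\gg H_{\rm SO}.\end{cases}\tag{26}
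$$

For these parameters $\sigma_0\kappa\approx1.0\ \Omega^{-1}{\rm cm}^{-1}$. The difference (26) contains neither $\tau_\varphi$ nor $D$, so it measures $m\alpha$ directly. We have not refitted the data of Ref. [4]. As noted in Ref. [7], the field direction for that curve is not specified, and the sample is too disordered for a precise test.

In conclusion, Eq. (11) gives the weak localization magnetoconductivity of a wurtzite-type crystal for any field direction, at any field in the diffusion regime. It reduces to the closed forms (18) and (22) in weak and strong fields. In both limits the conductivity is lowest for a field along the main axis. At intermediate fields, $B\sim H_{\rm SO}\gtrsim H_\varphi$, the series (11) must be used, and we have not proved that the angular dependence stays monotonic there. The anisotropy can reverse the sign of the magnetoresistance, and at low temperatures it yields the linear spin splitting constant independently of the phase-breaking time.

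---

[1] A. Kawabata, Solid State Commun. **34**, 431 (1980).

[2] S. Hikami, A. I. Larkin, and Y. Nagaoka, Prog. Theor. Phys. **63**, 707 (1980).

[3] B. L. Altshuler, A. G. Aronov, A. I. Larkin, and D. E. Khmelnitskii, Sov. Phys. JETP **54**, 411 (1981).

[4] M. Sawicki *et al.*, Phys. Rev. Lett. **56**, 508 (1986).

[5] W. Stefanowicz *et al.*, Phys. Rev. B **89**, 205201 (2014).

[6] S. V. Iordanskii, Yu. B. Lyanda-Geller, and G. E. Pikus, JETP Lett. **60**, 206 (1994); W. Knap *et al.*, Phys. Rev. B **53**, 3912 (1996).

[7] F. G. Pikus and G. E. Pikus, arXiv:cond-mat/9606108 (1996).

[8] A. Punnoose, arXiv:cond-mat/0606630 (2006).

[9] D. C. Marinescu, P. J. Weigele, D. M. Zumbühl, and J. C. Egues, Phys. Rev. Lett. **122**, 156601 (2019).

[10] L. E. Golub, Phys. Rev. B **71**, 235310 (2005).

[11] A. Hijano, S. Ilić, and F. S. Bergeret, arXiv:2311.01148 (2023).

[12] M. Kammermeier *et al.*, arXiv:1804.00148 (2018).

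[13] I. L. Aleiner and V. I. Fal'ko, Phys. Rev. Lett. **87**, 256801 (2001).
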